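\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Morse}{\operatorname{Morse}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{The Allen-Cahn equation and unobstructed conical minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma\subset\R^{N+1}$, $N\ge3$, be an embedded minimal hypersurface asymptotic to a regular minimal cone. We construct entire solutions of the Allen-Cahn equation whose transition layer follows a large dilation of $\Sigma$, assuming only that the Jacobi equation on $\Sigma$ is solvable with sublinear growth. This condition is strictly weaker than the dilation nondegeneracy of Agudelo and Rizzi, and every stable $\Sigma$ satisfies it. For strictly stable cones, the Morse index of the solutions lies between the index of $\Sigma$ and its index plus nullity. For unstable cones, we find the exact logarithmic growth of the index in large balls. The potential is of class $C^2$ and need not be even.
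\end{abstract}
\maketitle

\section{Introduction}

We study bounded entire solutions of
\begin{equation}\label{AC}
\Delta u-W'(u)=0\quad\text{in }\R^{N+1},\qquad N\ge3,
\end{equation}
where the potential satisfies
\begin{itemize}
\item[(W)] $W\in C^2(\R)$, and there are $a_-<a_+$ with $W(a_\pm)=W'(a_\pm)=0$, $W''(a_\pm)>0$ and $W>0$ in $(a_-,a_+)$.
\end{itemize}
The model case is $W(s)=(1-s^2)^2/4$. Given a minimal hypersurface asymptotic to a cone, we ask whether its large dilations are approximated by transition layers of solutions, and how the two Morse indices compare.

On closed manifolds, Pacard and Ritor\'e \cite{PR} built solutions near nondegenerate minimal hypersurfaces. In Euclidean space, del Pino, Kowalczyk and Wei used a minimal graph to disprove De Giorgi's conjecture in $\R^9$ \cite{dPKW1}, and treated nondegenerate minimal surfaces of finite total curvature in $\R^3$ \cite{dPKW2}. Pacard and Wei \cite{PW} treated the Hardt-Simon leaves of area-minimizing cones, and remarked that their method should extend to other cones under a nondegeneracy condition. Agudelo and Rizzi \cite{AR} recently proved such an extension, using the linear theory of \cite{AR2}. Their theorem is the closest earlier result, and we recall it below.

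We work under the following hypotheses.
\begin{itemize}
\item[(A1)] $C=\{r\theta:r>0,\ \theta\in\Gamma\}$, where $\Gamma\subset\mathbb S^N$ is a closed embedded minimal hypersurface other than an equator.
\item[(A2)] $\Sigma\subset\R^{N+1}$ is a smooth, properly embedded minimal hypersurface without boundary. Outside a compact set it is a graph $\{r\theta+w(r,\theta)\nu_C(\theta)\}$ over $C$, with $|w|/r+|\nabla w|\to0$ as $r\to\infty$.
\end{itemize}
By elliptic regularity, $r^{j-1}|\nabla^jw|\to0$ for every $j$. Both $\Gamma$ and $\Sigma$ are connected, and $\R^{N+1}\setminus\Sigma$ has two components $\Omega_\pm$. The unit normal $\nu_\Sigma$ points into $\Omega_+$.
\begin{itemize}
\item[(A3)] $S\subset O(N+1)$ is a subgroup, possibly trivial, which preserves $\Omega_+$.
\end{itemize}

Set $\rho(x):=(1+|x|^2)^{1/2}$ and $J_\Sigma:=\Delta_\Sigma+|A_\Sigma|^2$. As in \cite{AR}, let
$$D_\nu(\Sigma):=\{\xi\in C^2(\Sigma):J_\Sigma\xi=0,\ \xi=O(\rho^\nu)\},$$
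and let $D_\nu(\Sigma,S)$ be its subspace of $S$-invariant functions.

\begin{definition}
$\Sigma$ is \emph{$S$-unobstructed} if $D_\nu(\Sigma,S)=\{0\}$ for some $\nu>1-N$. The \emph{nullity} of $\Sigma$ is $\Null(\Sigma):=\dim D_{(2-N)/2}(\Sigma)$.
\end{definition}

The second variations of the energy and of the area are
$$\Q_u(\psi):=\int_{\R^{N+1}}|\nabla\psi|^2+W''(u)\psi^2,\qquad \cQ_\Sigma(\varphi):=\int_\Sigma|\nabla\varphi|^2-|A_\Sigma|^2\varphi^2 .$$
For a quadratic form $q$, let $\ind(q)$ be the supremum of the dimensions of spaces of compactly supported functions on which $q$ is negative definite. Smooth and Lipschitz functions give the same number. We write $\ind(q,B_R)$ when the supports are required to lie in $B_R$. Set $\Morse(u):=\ind(\Q_u)$, $\Morse(u,B_R):=\ind(\Q_u,B_R)$ and $\Morse(\Sigma):=\ind(\cQ_\Sigma)$. Stable means of index zero.

Let $\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-(\Delta_\Gamma+|A_\Gamma|^2)$, repeated with multiplicity, and set
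$$\Lambda_j:=\sqrt{\left(\tfrac{N-2}2\right)^2+\lambda_j}\in[0,\infty)\cup i(0,\infty).$$
The cone is stable if $\Lambda_0^2\ge0$, and strictly stable if $\Lambda_0^2>0$. Its \emph{indicial roots} are the numbers $\frac{2-N}2\pm\operatorname{Re}\Lambda_j$. Finally, $v$ denotes the increasing one-dimensional solution joining $a_-$ to $a_+$, centered as in Section \ref{sec:ode}.

Our main result is the following.

\begin{theorem}\label{main}
Assume (W) and (A1)--(A3), and let $\Sigma$ be $S$-unobstructed. Then there are $\eps_0>0$, $\sigma<1$ and, for each $\eps\in(0,\eps_0)$, an $S$-invariant solution $u_\eps:\R^{N+1}\to(a_-,a_+)$ of \eqref{AC} with the following properties.
\begin{enumerate}
\item There is a normal graph $\Sigma_h$ over $\Sigma$, with $|h|\le\eps^{1/2}\rho^\sigma$, such that
$$u_\eps(x)=v(t(x))+O\big((\eps^{-1}+|x|)^{-2}\big)$$
uniformly, where $t$ is the signed distance to $\eps^{-1}\Sigma_h$. In particular $u_\eps(\cdot/\eps)\to a_\pm$ uniformly on compact subsets of $\Omega_\pm$. If $W\in C^3$ and $D_\nu(\Sigma,S)=\{0\}$ for some $\nu>2-N$, one can take $\sigma<0$.
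\item For every $\eps\in(0,\eps_0)$,
$$\lim_{R\to\infty}\frac{\Morse(u_\eps,B_R)}{\log R}=\frac1\pi\sum_{j\ge0}|\operatorname{Im}\Lambda_j| .$$
If $C$ is unstable, then $\Morse(u_\eps)=\Morse(\Sigma)=\infty$.
\item If $C$ is strictly stable, or if $C$ is stable and $w=O(r^\tau)$ for some $\tau<1$, then
$$\Morse(\Sigma)\le\Morse(u_\eps)\le\Morse(\Sigma)+\Null(\Sigma)<\infty .$$
\end{enumerate}
Moreover, every stable $\Sigma$ satisfying (A1)--(A3) is $S$-unobstructed.
\end{theorem}

\begin{remark}[Comparison with \cite{AR}]
Let $\bar\nu$ be the infimum of the $\nu$ for which $\zeta_0:=y\cdot\nu_\Sigma$ is $O(\rho^\nu)$. In \cite{AR}, $\Sigma$ is called $S$-dilation-nondegenerate if $\bar\nu>2-N$ and $D_\nu(\Sigma,S)=\{0\}$ for \emph{all} $\nu<\bar\nu$. Theorem 1.1 there assumes this, and also that $W$ is even, that $w\to0$, and that $S$ is the full symmetry group of $C$. It yields solutions converging to $a_\pm$ on $\Omega_\pm$, with $\Morse(u_\eps)\ge\Morse(\Sigma)$.
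\begin{itemize}
\item We drop the last three assumptions. Our condition does not involve $\zeta_0$, and its threshold is $1-N$ instead of $\bar\nu>2-N$. Example \ref{ex} shows that the gain is real.
\item Equality of the indices is stated in \cite{AR} when $\Sigma$ is also nondegenerate for the trivial group and $\bar\nu\ge\frac{2-N}2$. Here it holds whenever $C$ is unstable, and in (3) whenever $\Null(\Sigma)=0$. By Theorem \ref{LM} this covers that statement, except when $\Lambda_0=0$, $\bar\nu=\frac{2-N}2$ and $\Null(\Sigma)>0$. In that case we only obtain the bounds (3). We know of no cone with $\Lambda_0=0$.
\end{itemize}
\end{remark}

One would like (1) to hold for every $\Sigma$, with no hypothesis on Jacobi fields. We prove this for stable $\Sigma$, but we neither prove nor disprove it in general. The remaining case is that of an unstable $\Sigma$ with a nonzero invariant Jacobi field which is $O(\rho^\nu)$ for every $\nu>1-N$. We know of no such hypersurface. Our hypothesis is equivalent to the surjectivity of $J_\Sigma$ on some space of invariant functions of sublinear growth (Lemma \ref{inverse}). It is therefore the weakest one under which the linearized problem can be solved without leaving the cone at infinity. Remark \ref{obstructed} records what we can prove without it.

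The construction is a variant of the Lyapunov-Schmidt scheme of \cite{PR,dPKW1,PW}. We take the mean curvature of the interface as the unknown, and we replace the usual orthogonality condition by a term which makes the linearized operator coercive. The reduced equation then needs no expansion and is solved by Schauder's theorem. The splitting used for the index follows \cite{dPKW2} and \cite{CM}, where the bound by index plus nullity is proved on closed manifolds. We compute with inner variations, as in \cite{Ga}, which avoids third derivatives of $W$.

The paper is organized as follows. Section 2 treats the Jacobi equation and gives examples, and Section 3 contains applications. Section 4 collects facts about the one-dimensional solution. Section 5 proves point (1) of Theorem \ref{main}, and Section 6 proves points (2) and (3).

\section{Linear theory for the Jacobi equation and examples}

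By (A2), $|\nabla^jA_\Sigma|\le c_j\rho^{-1-j}$, and $\Sigma$ has an embedded tubular neighborhood of width $\delta_0\rho$ for some $\delta_0>0$. Let $\|f\|_{C^{l,\alpha}_\mu}$ be the supremum over $y\in\Sigma$ of $\rho(y)^{-\mu}$ times the $C^{l,\alpha}$ norm of $f$ on the ball of radius $\delta_0\rho(y)$ about $y$, taken after dividing lengths by $\rho(y)$. The $S$-invariant functions of finite norm form the space $C^{l,\alpha}_\mu(\Sigma,S)$. Let $L^2_\mu:=L^2(\Sigma,\rho^{-2\mu-N})$, and let $H^2_\mu$ consist of the $f$ with $\rho^j|\nabla^jf|\in L^2_\mu$ for $j\le2$. By interior estimates, a Jacobi field in $L^2_\mu$ lies in $D_\mu(\Sigma)$, and $D_\mu(\Sigma)\subset H^2_{\mu'}$ for $\mu'>\mu$.

In the variable $\log r$, the coefficients of $r^2J_\Sigma$ converge to those of a translation invariant operator. Hence the theory of Lockhart and McOwen gives the following.

\begin{theorem}[\cite{LM}]\label{LM}
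If $\sigma$ is not an indicial root, then $J_\Sigma:H^2_\sigma\to L^2_{\sigma-2}$ is Fredholm. Its kernel does not change as $\sigma$ varies in an interval free of indicial roots. For $\sigma>\frac{2-N}2$, its Fredholm index is $\#\{j:\frac{2-N}2+\operatorname{Re}\Lambda_j<\sigma\}$.
\end{theorem}

The next lemma is the usual duality argument, see \cite{PW,AR2}.

\begin{lemma}\label{inverse}
Suppose that $\sigma$ is not an indicial root and $D_{2-N-\sigma}(\Sigma,S)=\{0\}$. Then for $\sigma'<\sigma$ and $\alpha\in(0,1)$, the operator $J_\Sigma$ has a bounded linear right inverse $G:C^{0,\alpha}_{\sigma'-2}(\Sigma,S)\to C^{2,\alpha}_\sigma(\Sigma,S)$.

Moreover, $\Sigma$ is $S$-unobstructed if and only if $J_\Sigma:H^2_\sigma\to L^2_{\sigma-2}$ is onto between the invariant subspaces for some $\sigma<1$ which is not an indicial root.
\end{lemma}

\begin{proof}
The dual of $L^2_{\sigma-2}$ is $L^2_{2-N-\sigma}$. So the range of $J_\Sigma$, being closed, is the annihilator of the Jacobi fields $\xi\in L^2_{2-N-\sigma}$. If $f$ is invariant, $\int f\xi$ does not change when $\xi$ is averaged over the closure of $S$. The average lies in $D_{2-N-\sigma}(\Sigma,S)=\{0\}$, so $f$ is in the range. Let $Gf$ be the solution of least $H^2_\sigma$ norm. It is invariant and depends linearly on $f$. Since $C^{0,\alpha}_{\sigma'-2}\subset L^2_{\sigma-2}$, rescaled Schauder estimates give the bound on $G$.

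If $\Sigma$ is $S$-unobstructed, this applies with $\sigma<1$ close to $1$. Conversely, surjectivity implies $D_\nu(\Sigma,S)=\{0\}$ for all $\nu<2-N-\sigma$, and $2-N-\sigma>1-N$.
\end{proof}

Let $\Sigma_h:=\{y+h(y)\nu_\Sigma(y)\}$, and let $H(h)(y)$ be its mean curvature at $y+h(y)\nu_\Sigma(y)$. Write $H(h)=J_\Sigma h+\mathcal R(h)$. For $\sigma<1$ and $h_1,h_2$ small in $C^{2,\alpha}_\sigma$, rescaling gives
\begin{equation}\label{quad}
\|\mathcal R(h_1)-\mathcal R(h_2)\|_{C^{0,\alpha}_{2\sigma-3}}\le c\big(\|h_1\|_{C^{2,\alpha}_\sigma}+\|h_2\|_{C^{2,\alpha}_\sigma}\big)\|h_1-h_2\|_{C^{2,\alpha}_\sigma}.
\end{equation}

\begin{lemma}\label{pmc}
In Lemma \ref{inverse}, let $2\sigma-1\le\sigma'<\sigma$. Then there is a continuous map $f\mapsto h(f)\in C^{2,\alpha}_\sigma(\Sigma,S)$, defined near $0$ in $C^{0,\alpha}_{\sigma'-2}(\Sigma,S)$, with $H(h(f))=f$ and $\|h(f)\|\le c\|f\|$.
\end{lemma}

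\begin{proof}
By \eqref{quad}, $h\mapsto G(f-\mathcal R(h))$ is a contraction on a small ball.
\end{proof}

We now give two classes of unobstructed hypersurfaces. The first proves the last assertion of Theorem \ref{main}. Let $\chi_R$ equal $1$ for $\rho\le R$, equal $0$ for $\rho\ge R^2$, and be affine in $\log\rho$ in between. Then
\begin{equation}\label{logcut}
\int_\Sigma\rho^{2-N}|\nabla\chi_R|^2\to0\qquad\text{as }R\to\infty .
\end{equation}

\begin{proposition}\label{stable}
Let $\Sigma$ be stable. Then nonzero elements of $D_{(2-N)/2}(\Sigma)$ have no zeros, $\Null(\Sigma)\le1$, and $D_\nu(\Sigma)=\{0\}$ for every $\nu<3-N$.
\end{proposition}

\begin{proof}
Let $0\ne\xi\in D_{(2-N)/2}(\Sigma)$. By \eqref{logcut},
$$\cQ_\Sigma(\chi_R|\xi|)=\cQ_\Sigma(\chi_R\xi)=\int_\Sigma\xi^2|\nabla\chi_R|^2\to0 .$$
The Cauchy-Schwarz inequality for the nonnegative form $\cQ_\Sigma$ shows that $|\xi|$ is a weak Jacobi field. By the strong maximum principle $\xi$ has no zeros. Hence $\Null(\Sigma)\le1$.

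The cone $C$ is stable, so $N\ge7$ by \cite{Si}, and $3-N<\frac{2-N}2$. Suppose $0\ne\xi\in D_\nu(\Sigma)$ with $\nu<3-N$. We may assume $\xi>0$. Put $b:=|A_\Sigma|$. By Simons' identity, $J_\Sigma b$ is a nonnegative measure, and $bJ_\Sigma b\ge\frac2N|\nabla b|^2$ where $b>0$, see \cite{SSY}. Take a smooth cutoff $\chi=\chi(\rho/R)$ equal to $1$ for $\rho\le R$ and to $0$ for $\rho\ge2R$. Then
$$\int\chi\xi\,J_\Sigma b=\int b\,(2\nabla\chi\cdot\nabla\xi+\xi\Delta\chi)=O(R^{N-3+\nu})\to0 .$$
Thus $J_\Sigma b=0$ and $b$ is constant. Since $b\to0$ at infinity, $\Sigma$ is flat, which contradicts (A1).
\end{proof}

\begin{proposition}\label{transitive}
If $S$ acts transitively on $\Gamma$, then $D_\nu(\Sigma,S)=\{0\}$ for some $\nu>2-N$.
\end{proposition}

\begin{proof}
On the end, an invariant Jacobi field depends only on $s=\log r$. It solves a linear ODE whose coefficients converge to those of $\xi''+(N-2)\xi'-\lambda_0\xi=0$. Since $\lambda_0<0$, both characteristic roots have real part greater than $2-N$. For $\nu$ below these real parts, a solution with $|\xi|+|\xi'|=O(e^{\nu s})$ vanishes. Unique continuation then gives $\xi=0$ on $\Sigma$.
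\end{proof}

\begin{example}\label{ex}
There are hypersurfaces with $w\to0$ which are unobstructed for the trivial group but not dilation-nondegenerate. They are deformations of the kind studied by Chan \cite{Ch}.

Let $C\subset\R^{26}$ be the cone over Cartan's minimal isoparametric hypersurface, which is area-minimizing \cite{La}. Here $N=25$ and $|A_\Gamma|^2=48$, so $C$ is strictly stable. The coordinate functions give $\lambda_1\le24-48<0$. Hence the numbers $\gamma_j:=\frac{2-N}2+\Lambda_j$ satisfy $\gamma_0<\gamma_1<0$. Let $\Sigma$ be a Hardt-Simon leaf \cite{HS}, for which $w=O(r^{\gamma_0})$. By \cite[Lemma 10.1]{PW}, $D_{2-N-\sigma}(\Sigma)=\{0\}$ for $\sigma>\gamma_0$.

Choose $\gamma_0<\sigma_1<\gamma_1<\sigma_2<0$, with $\sigma_1,\sigma_2$ close to $\gamma_1$, so that $2\sigma_2-1<\sigma_1$. By Theorem \ref{LM} there is $\xi\in D_{\sigma_2}(\Sigma)\setminus D_{\sigma_1}(\Sigma)$. Take $G$ with values in $C^{2,\alpha}_{\sigma_1}$. For small $s\ne0$, \eqref{quad} gives a solution of $h=s\xi-G\mathcal R(h)$ in $C^{2,\alpha}_{\sigma_2}$. Then $\Sigma_h$ is minimal, and it is unobstructed because surjectivity is an open condition.

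Since $h=s\xi+O(\rho^{\sigma_1})$, the graph function $w$ of $\Sigma_h$ tends to $0$ but is not $O(r^{\sigma_1})$. As $\zeta_0=-(1+o(1))r^2\partial_r(w/r)$, integration gives $\bar\nu\ge\sigma_1$. But $D_\nu(\Sigma_h)\ne\{0\}$ for $\gamma_0<\nu<\sigma_1$, since the Fredholm index is then positive.
\end{example}

\section{Some applications of Theorem \ref{main}}

\subsection{Stable hypersurfaces}
Theorem \ref{main} and Proposition \ref{stable} give the following. In \cite[Corollary 3.1]{AR} it is assumed in addition that $\Sigma$ does not meet $C$.

\begin{corollary}
Assume (W), (A1) and (A2), and let $\Sigma$ be stable. Then there are solutions $u_\eps$ as in point (1) of Theorem \ref{main}. If $C$ is strictly stable or $w=O(r^\tau)$ with $\tau<1$, then $\Morse(u_\eps)\le1$, and $u_\eps$ is stable unless $\Sigma$ has a positive Jacobi field which is $O(\rho^{(2-N)/2})$.
\end{corollary}

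For instance, every smooth nonplanar area-minimizing boundary in $\R^8$ is a limit of entire solutions. Indeed, its tangent cones at infinity are regular and have multiplicity one, so (A2) holds by \cite{Sim}.

\subsection{Finite positive index in $\R^8$}
For $m,n\ge2$ let $C_{m,n}\subset\R^m\times\R^n$ be the Lawson cone. There are two smooth embedded $O(m)\times O(n)$-invariant minimal hypersurfaces asymptotic to it, one meeting each factor orthogonally \cite{Al,Ma}. Proposition \ref{transitive} applies to both.

\begin{corollary}
Under (W), equation \eqref{AC} has $O(2)\times O(6)$-invariant solutions in $\R^8$, with transition layer asymptotic to $C_{2,6}$, such that $1\le\Morse(u)<\infty$.
\end{corollary}

\begin{proof}
Here $\Lambda_0^2=\frac{25}4-6>0$. Suppose $\zeta_0$ had no zeros on either hypersurface. Their dilations would then foliate the two sides of $C_{2,6}$, and the normal field would calibrate the cone. But $C_{2,6}$ is not area-minimizing \cite{Sm}. So on one of them, say $\Sigma$, the field $\zeta_0$ vanishes along an orbit. This orbit bounds a compact domain on which $0$ is a Dirichlet eigenvalue of $J_\Sigma$. Hence $\Morse(\Sigma)\ge1$, and point (3) applies.
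\end{proof}

Thus the stability asserted in \cite[Corollary 3.3]{AR} needs an exception for this hypersurface. For the quartic potential, no bounded solution of finite positive index exists when $4\le N+1\le7$, see \cite{LZ,LL}.

\subsection{Invariant solutions in dimension $4\le m+n\le7$}
For $C_{m,n}$ one has $\lambda_0=-(N-1)$ and $\lambda_1=0$. Point (2) then makes the infinite index found in \cite[Corollary 3.4]{AR} quantitative.

\begin{corollary}
If $4\le m+n=N+1\le7$, the solutions given by Theorem \ref{main} for the hypersurfaces above satisfy
$$\Morse(u_\eps,B_R)=\Big(\frac{\sqrt{8N-8-N^2}}{2\pi}+o(1)\Big)\log R\qquad\text{as }R\to\infty.$$
\end{corollary}

\section{The heteroclinic solution}\label{sec:ode}

The equation $v'=\sqrt{2W(v)}$ defines an increasing solution $v\in C^3(\R)$ of $v''=W'(v)$ with $v(\pm\infty)=a_\pm$. The functions $v-a_\pm$, $v'$, $v''$ are $O(e^{-\gamma|t|})$ as $t\to\pm\infty$. Here and below, $\gamma>0$ is a small constant depending only on $W$. We translate $v$ so that $\int_\R t(v')^2\,dt=0$, and we set $c_\star:=\int_\R(v')^2\,dt$.

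\begin{lemma}\label{ode}
There is $c_0>0$ such that
\begin{equation}\label{gap}
\int_\R(\psi')^2+W''(v)\psi^2+\Big(\int_\R\psi v'\Big)^2\ge c_0\int_\R\psi^2\qquad\text{for all }\psi\in H^1(\R).
\end{equation}
Moreover, there is a solution of $-\eta''+W''(v)\eta=-tv'$ with $|\eta|+|\eta'|+|\eta''|\le ce^{-\gamma|t|}$.
\end{lemma}

\begin{proof}
The essential spectrum of $L_0:=-\frac{d^2}{dt^2}+W''(v)$ starts at $\min W''(a_\pm)>0$. Since $v'>0$ and $L_0v'=0$, zero is the lowest eigenvalue, and it is simple and isolated. This gives \eqref{gap}. As $tv'$ is orthogonal to $v'$, there is a solution $\eta\in H^2(\R)$. It decays exponentially by comparison.
\end{proof}

\section{Construction of solutions}

In this section we prove point (1) of Theorem \ref{main}. We treat two cases together. In general we take $k=2$ and $\sigma\in(0,1)$. Under the extra assumptions in (1) we take $k=3$ and $\sigma\in(-1,0)$. In both cases $\sigma$ can be chosen so that it is not an indicial root and $D_{2-N-\sigma}(\Sigma,S)=\{0\}$. Fix $\sigma'$ and $\alpha$ with
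$$\max\{2-k,\,2\sigma-1\}<\sigma'<\sigma,\qquad 0<\alpha<\min\{\tfrac14,\ \sigma'+k-2\}.$$

\subsection{The Fermi coordinates}
For a constant $K$ to be chosen later, let $\mathcal K$ be the set of $S$-invariant Lipschitz functions $f$ on $\Sigma$ with
$$|f|\le K\eps^{k-1}\rho^{-k},\qquad|\nabla f|\le K\eps^{k-2}\rho^{-k}.$$
From now on, constants $c$ do not depend on $K$, $\eps$ or $f$, provided $\eps$ is small in terms of $K$.

Interpolating between the two bounds gives $\|f\|_{C^{0,\alpha}_{\alpha-k}}\le cK\eps^{k-1-\alpha}$. Since $\alpha-k<\sigma'-2$, the set $\mathcal K$ is compact and convex in $C^{0,\alpha}_{\sigma'-2}(\Sigma,S)$. On $\mathcal K$, convergence in this space is the same as locally uniform convergence.

Given $f\in\mathcal K$, let $h=h(f)$ be as in Lemma \ref{pmc}. For small $\eps$,
\begin{equation}\label{hsmall}
\|h\|_{C^{2,\alpha}_\sigma}\le\eps^{k-3/2}.
\end{equation}
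Set
$$M:=\eps^{-1}\Sigma_h,\qquad\varrho(x):=\eps^{-1}\rho(\eps x)=(\eps^{-2}+|x|^2)^{1/2}.$$
We identify $\Sigma$ with $M$ by $y\mapsto\eps^{-1}(y+h\nu_\Sigma)$. The mean curvature of $M$ is then $g:=\eps f$. By \eqref{hsmall}, $M$ is an embedded $C^{2,\alpha}$ hypersurface with a tubular neighborhood of width comparable to $\varrho$. Also $|A_M|\le c\varrho^{-1}$, and the $C^{0,\alpha}$ seminorm of $A_M$ on unit balls is at most $c\varrho^{-1-\alpha}$.

Let $t$ be the signed distance to $M$. In the tubular neighborhood $t$ is $C^{2,\alpha}$, and we use the Fermi coordinates $x=y+tn$, where $y\in M$ and $n=\nabla t$. Functions on $M$ are extended to be constant in $t$. If $\kappa_i$ are the principal curvatures of $M$, then
\begin{equation}\label{lapt}
-\Delta t=\sum_i\frac{\kappa_i}{1-t\kappa_i}=g+t|A_M|^2+O(t^2\varrho^{-3}),\qquad dx=\big(1+O(|t|\varrho^{-1})\big)\,dy\,dt .
\end{equation}

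\subsection{The approximate solution}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
$$T:=(\log\varrho)^2,\qquad\zeta:=\chi(t/T),\qquad\mathcal N:=\{|t|\le2T\},\qquad Z:=\zeta\,v'(t).$$
The set $\mathcal N$ lies well inside the tubular neighborhood, and $e^{-\gamma T}$ is smaller than any power of $\varrho^{-1}$.

If $k=2$, set $q:=0$. If $k=3$, set $q(x):=\eps^2q_0(\eps x)$, where $q_0$ is a smooth invariant extension of $|A_\Sigma|^2$ to $\R^{N+1}$ with $|D^jq_0|\le c\rho^{-2-j}$ for $j\le2$. Define
$$U:=\zeta\big(v(t)+q\,\eta(t)\big)+(1-\zeta)\,a_{\operatorname{sign}t}.$$
Then $U-v(t)$ and its gradient are $O(\varrho^{-2})$.

\begin{lemma}\label{error}
We have $-\Delta U+W'(U)=gZ+E$, with $|E|\le c\varrho^{-k}$.
\end{lemma}

\begin{proof}
Where $|t|\ge T$, all terms are $O(e^{-\gamma T})$. Where $|t|<T$ and $k=2$, we have $E=(-\Delta t-g)v'$, and \eqref{lapt} gives the claim.

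Let $|t|<T$ and $k=3$. Using the equation for $\eta$,
\begin{align*}
E={}&(-\Delta t-g-tq)v'+\big[W'(v+q\eta)-W'(v)-W''(v)q\eta\big]\\
&-q\eta'\Delta t-2\eta'\nabla q\cdot n-\eta\Delta q .
\end{align*}
The bracket is $O(\varrho^{-4})$ since $W\in C^3$, and the second line is $O(\varrho^{-3})$. At the point $y+h\nu_\Sigma$, the functions $|A_{\Sigma_h}|^2$ and $q_0$ differ by $O(\|h\|\rho^{\sigma-3})$. This is $O(\eps\rho^{-3})$, by \eqref{hsmall} and $\sigma<0$. Hence $|A_M|^2-q=O((1+|t|)\varrho^{-3})$, and \eqref{lapt} bounds the first term.
\end{proof}

\subsection{A coercive linear problem}
For a function $\phi$ on $\R^{N+1}$ define
$$(\Pi\phi)(y):=\int\phi(y,t)Z(y,t)\,dt,\qquad\mathcal L\phi:=-\Delta\phi+W''(U)\phi+(\Pi\phi)Z .$$
Let $\mathcal B(\phi,\psi):=\int\nabla\phi\cdot\nabla\psi+W''(U)\phi\psi+(\Pi\phi)Z\psi$, which is bounded on $H^1(\R^{N+1})$. Set $\|F\|_k:=\|\varrho^kF\|_\infty$.

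\begin{lemma}\label{linear}
For small $\eps$ the following hold.
\begin{enumerate}
\item[(i)] $\mathcal B(\phi,\phi)\ge c^{-1}\|\phi\|_{H^1}^2$ for all $\phi\in H^1(\R^{N+1})$.
\item[(ii)] If $\|F\|_k<\infty$, then $\mathcal L\phi=F$ has a unique bounded weak solution. It lies in $W^{2,p}_{loc}$ for all $p<\infty$, and $\|\phi\|_k+\|\nabla\phi\|_k\le c\|F\|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take functions $\chi_1,\chi_2$ of $t$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le c/|\log\eps|$, such that $\chi_1=1$ for $|t|\le\frac12|\log\eps|$ and $\chi_1=0$ for $|t|\ge|\log\eps|$. Below, $o(1)$ refers to $\eps\to0$. We have
$$\Q_U(\phi)=\Q_U(\chi_1\phi)+\Q_U(\chi_2\phi)+o(1)\|\phi\|_{L^2}^2 .$$
On the support of $\chi_2$, $W''(U)$ is bounded below by a positive constant. In $\mathcal N$ we have $W''(U)=W''(v)+o(1)$ and $dx=(1+o(1))\,dy\,dt$. Moreover $Z-\chi_1v'$ is $o(1)$ in $L^2(dt)$, uniformly in $y$. So the last term of $\mathcal B(\phi,\phi)$ equals $\int_M(\int\chi_1\phi\,v'dt)^2dy+o(1)\|\phi\|^2_{L^2}$. Applying \eqref{gap} to $\chi_1\phi$ on each normal line gives
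$$\mathcal B(\phi,\phi)\ge c^{-1}\|\phi\|_{L^2}^2-o(1)\|\phi\|_{H^1}^2 .$$
Combining this with $\mathcal B(\phi,\phi)\ge\|\nabla\phi\|_{L^2}^2-c\|\phi\|_{L^2}^2$ proves (i).

(ii) We use Agmon's weights $m(x):=e^{-\beta|x-x_0|}$, with $\beta>0$ small. We have
$$\mathcal B(\phi,m^2\phi)-\mathcal B(m\phi,m\phi)=-\beta^2\int m^2\phi^2+\int m\phi\,\big(m\,\Pi\phi-\Pi(m\phi)\big)Z .$$
On each normal line, the last term is a quadratic form in $m\phi$ whose kernel is at most $cZ(t)Z(s)(e^{\beta|t-s|}-1)$. This kernel is $O(\beta)$ in $L^2(ds\,dt)$. Fix $\beta$ so small that (i) absorbs both terms. Testing $\mathcal L\phi=F$ with $m^2\phi$ then gives
\begin{equation}\label{agmon}
\|m\phi\|_{H^1}\le c\|mF\|_{L^2}\le c\,\varrho(x_0)^{-k}\|F\|_k ,
\end{equation}
where we used $\varrho(x_0)\le\varrho(x)(1+|x-x_0|)$. This is legitimate if $\phi\in H^1$. It is also legitimate if $\phi$ is bounded, since $\nabla\phi$ is then bounded. Uniqueness follows.

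Let $F$ have compact support. The Lax-Milgram theorem gives a solution $\phi\in H^1$. Put $[\phi]_p:=\sup_{x_0}\varrho(x_0)^k\|\phi\|_{L^p(B_1(x_0))}$. By \eqref{agmon}, $[\phi]_2\le c\|F\|_k$. Since $Z$ decays exponentially in $t$, we have $[(\Pi\phi)Z]_p\le c[\phi]_p$. Finitely many applications of the interior $W^{2,p}$ estimates and of Sobolev's embedding give the stated bound. For general $F$, truncate and pass to the limit.
\end{proof}

\subsection{The reduction}
Set $\mathcal G(\phi):=W'(U+\phi)-W'(U)-W''(U)\phi$. Since $W''$ is continuous,
$$|\mathcal G(\phi_1)-\mathcal G(\phi_2)|\le o(1)|\phi_1-\phi_2|\qquad\text{if }|\phi_i|\le c\eps^2 .$$
By Lemmas \ref{error} and \ref{linear} and the contraction principle, for a suitable $c_1$ the equation
\begin{equation}\label{aux}
\mathcal L\phi=-E-\mathcal G(\phi)
\end{equation}
has a unique solution $\phi=\phi(f)$ with $\|\phi\|_k\le c_1$. It satisfies $\|\nabla\phi\|_k\le c$, and it is $S$-invariant by uniqueness. The function $u:=U+\phi$ solves
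\begin{equation}\label{reduced}
-\Delta u+W'(u)=(g-\Pi\phi)Z .
\end{equation}
It remains to choose $f$ so that $g=\Pi\phi$.

\begin{proposition}
For a suitable $K$ and small $\eps$, the map $\mathcal Tf:=\eps^{-1}\Pi\phi(f)$ has a fixed point in $\mathcal K$.
\end{proposition}

\begin{proof}
On $M$ we have $|\Pi\phi|+|\nabla_M\Pi\phi|\le c\varrho^{-k}$. On $\Sigma$ this reads
$$|\mathcal Tf|\le c_2\eps^{k-1}\rho^{-k},\qquad|\nabla\mathcal Tf|\le c_2\eps^{k-2}\rho^{-k},$$
with $c_2$ independent of $K$. Taking $K=c_2$ gives $\mathcal T(\mathcal K)\subset\mathcal K$.

Let $f_j\to f$ in $\mathcal K$. Then $h(f_j)\to h(f)$ in $C^{2,\alpha}_\sigma$, so the corresponding $U$, $Z$, $E$ and Fermi coordinates converge locally uniformly. The functions $\phi(f_j)$ are bounded in $W^{2,p}_{loc}$. Any limit of them solves \eqref{aux} for $f$ and has $\|\cdot\|_k\le c_1$, so it equals $\phi(f)$. Hence $\mathcal Tf_j\to\mathcal Tf$ locally uniformly, that is, in $\mathcal K$. Schauder's fixed point theorem applies.
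\end{proof}

For this $f$, the function $u_\eps:=u$ is a classical solution of \eqref{AC}, and
\begin{equation}\label{phi0}
\phi_0:=u_\eps-v(t)\quad\text{satisfies}\quad|\phi_0|+|\nabla\phi_0|\le c\varrho^{-2}.
\end{equation}
If $\sup u_\eps>a_+$, then by \eqref{phi0} the supremum is attained and lies within $c\eps^2$ of $a_+$. There $W'>0$, which contradicts \eqref{AC}. The same argument applies at $a_-$, and the strong maximum principle gives $a_-<u_\eps<a_+$. This proves point (1). By \eqref{phi0}, the level set $\{u_\eps=v(0)\}$ is a normal graph over $M$ of height $O(\varrho^{-2})$.

\begin{remark}\label{obstructed}
Let $\Sigma$ be any hypersurface satisfying (A1) and (A2), and let $O$ be any open set meeting $\Sigma$. Take $k=2$ and $S$ trivial. Let $\xi_1,\dots,\xi_l$ be a basis of the Jacobi fields in $L^2_{2-N-\sigma}$. By unique continuation there are $e_i\in C_c^\infty(\Sigma\cap O)$ with $\int e_i\xi_j=\delta_{ij}$. The proofs of Lemmas \ref{inverse} and \ref{pmc} now solve $H(h)=f+\sum\mu_ie_i$, with $\|h\|+|\mu|\le c\|f\|$. The rest of the construction is unchanged, except that $g$ gains the term $\eps\sum\mu_ie_i$ in \eqref{reduced}. We obtain functions satisfying \eqref{phi0} which solve \eqref{AC} outside $\eps^{-1}O$. They are entire solutions exactly when the $l$ numbers $\mu_i$ vanish.
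\end{remark}

\section{Morse index}

We write $u=u_\eps$ and $\Q=\Q_u$, and use the same letter for the associated bilinear form. Fix $0<\kappa\le\min\{\alpha/2,1-\sigma\}$. If $w=O(r^\tau)$ is assumed, take also $\kappa<1-\tau$. Set
$$\mathcal E(\varphi):=\int_\Sigma\rho^{-\kappa}\big(|\nabla\varphi|^2+\rho^{-2}\varphi^2\big).$$

\subsection{Reduction to the hypersurface}

\begin{proposition}\label{compare}
With $\delta_\eps:=c\eps^{\alpha/2}$, for small $\eps$ we have
$$\ind(\cQ_\Sigma+\delta_\eps\mathcal E)\le\Morse(u)\le\ind(\cQ_\Sigma-\delta_\eps\mathcal E).$$
For $R$ large in terms of $\eps$ we also have
$$\ind(\cQ_\Sigma+\delta_\eps\mathcal E,B_{\eps R/4})\le\Morse(u,B_R)\le\ind(\cQ_\Sigma-\delta_\eps\mathcal E,B_{4\eps R}).$$
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise estimates.} We claim that
\begin{equation}\label{C2}
|D^2\phi_0|\le c\varrho^{-1-\alpha}\quad\text{in }\mathcal N,\qquad|\nabla u|+|D^2u|\le ce^{-\gamma|t|}.
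\end{equation}
Near $\mathcal N$ we have $\Delta\phi_0=W'(u)-W'(v)-v'\Delta t$. The difference $W'(u)-W'(v)$ is $O(\varrho^{-2})$ and has bounded gradient. So its $C^{0,\alpha}$ norm on unit balls is $O(\varrho^{-2(1-\alpha)})$, which is $O(\varrho^{-1-\alpha})$. The same bound holds for $v'\Delta t$, by \eqref{lapt}, $|g|\le c\varrho^{-2}$ and the H\"older bound on $A_M$. Schauder estimates give the first claim.

For a fixed large $t_0$, in $\{\pm t>t_0\}$ the function $u-a_\pm$ solves $\Delta z=Vz$ with $V\ge c^{-1}$. Comparison on balls of radius $|t|-t_0$ and interior estimates give the second claim.

\emph{Step 2: inner variations.} The derivatives $\partial_lu$ solve the linearized equation. Hence, for compactly supported Lipschitz $Y:\R^{N+1}\to\R^{N+1}$ and $\psi:\R^{N+1}\to\R$, subtracting $0=\sum_l\Q(\partial_lu,Y^l\psi)$ gives
\begin{equation}\label{inner}
\Q(Y\cdot\nabla u,\psi)=\int\sum_i(\partial_iY\cdot\nabla u)\,\partial_i\psi-\psi\,DY:D^2u .
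\end{equation}
Let $\omega:=\zeta\,n\cdot\nabla u$. For a compactly supported Lipschitz function $\varphi$ on $M$, take $Y=\varphi\zeta n$, so that $Y\cdot\nabla u=\varphi\omega$. Put $b:=|\nabla\varphi|+\varrho^{-1}|\varphi|$. We have
$$\nabla u=v'n+\nabla\phi_0,\qquad D^2u=v''\,n\otimes n+v'D^2t+D^2\phi_0 .$$
Also $n\cdot\nabla\varphi=0$, $D^2t\,n=0$ and $|D^2t|\le c\varrho^{-1}$. On the support of $\nabla\zeta$, both $\nabla u$ and $D^2u$ are $O(\varrho^{-4})$ by \eqref{C2}. So \eqref{phi0} and \eqref{C2} give, in $\mathcal N$,
\begin{gather*}
\omega=Z+O(\varrho^{-2}),\qquad|\nabla\omega|\le c,\qquad|\nabla\varphi\cdot\nabla\omega|\le c\varrho^{-1-\alpha}b,\\
\partial_iY\cdot\nabla u=\omega\,\partial_i\varphi+O(\varrho^{-3}|\varphi|),\qquad DY:D^2u=\varphi Z|D^2t|^2+O(\varrho^{-1-\alpha}b).
\end{gather*}
Taking $\psi=\varphi\omega$ in \eqref{inner}, we obtain
$$\Q(\varphi\omega)=\int Z^2\big(|\nabla\varphi|^2-|D^2t|^2\varphi^2\big)+O\Big(\int_{\mathcal N}\varrho^{-\alpha}b^2\Big).$$
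Normal lines meet $\mathcal N$ in intervals of length $O(T)$. In $\mathcal N$, the quantities $dx$, $|\nabla\varphi|^2$ and $|D^2t|^2$ agree with $dy\,dt$, $|\nabla_M\varphi|^2$ and $|A_M|^2$ up to factors $1+O(T/\varrho)$. Therefore
\begin{equation}\label{diag}
\Q(\varphi\omega)=c_\star\cQ_M(\varphi)+O(\mathcal E_M(\varphi)),\qquad\mathcal E_M(\varphi):=\int_M\varrho^{-\alpha/2}\big(|\nabla_M\varphi|^2+\varrho^{-2}\varphi^2\big).
\end{equation}

Now let $\Pi\psi=0$. Differentiating this relation along $M$ gives $\int Z\nabla_y\psi\,dt=-\int\psi\nabla_yZ\,dt$, where $\nabla_yZ=v'\nabla_y\zeta=O(\varrho^{-1})$. By \eqref{inner},
\begin{align*}
\Q(\varphi\omega,\psi)&=\int_M\nabla_M\varphi\cdot\Big(\int Z\nabla_y\psi\,dt\Big)dy+O\Big(\int_{\mathcal N}\frac T\varrho\,b\,(|\psi|+|\nabla\psi|)\Big)\\
&=O\big(\mathcal E_M(\varphi)^{1/2}\|\psi\|_{H^1}\big).
\end{align*}
Since $W''(u)-W''(U)=o(1)$ uniformly, Lemma \ref{linear}(i) also gives $\Q(\psi)\ge c^{-1}\|\psi\|_{H^1}^2$ for such $\psi$.

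\emph{Step 3: conclusion.} We have $\Pi\omega=c_\star+o(1)$. Any $\psi\in C_c^\infty(\R^{N+1})$ thus splits linearly as $\psi=\varphi\omega+\psi^\perp$, with $\varphi:=\Pi\psi/\Pi\omega\in C_c^1(M)$ and $\Pi\psi^\perp=0$. By Step 2 and Young's inequality,
\begin{equation}\label{lower}
\Q(\psi)\ge c_\star\cQ_M(\varphi)-c\,\mathcal E_M(\varphi)+c^{-1}\|\psi^\perp\|_{H^1}^2 .
\end{equation}
By \eqref{hsmall}, the metric of $\Sigma_h$ differs from that of $\Sigma$ by $O(\eps^{1/2}\rho^{\sigma-1})$, and $|A_{\Sigma_h}|^2$ differs from $|A_\Sigma|^2$ by $O(\eps^{1/2}\rho^{\sigma-3})$. Hence
$$\eps^{N-2}\cQ_M=\cQ_\Sigma+O(\eps^{1/2}\mathcal E),\qquad\eps^{N-2}\mathcal E_M\le c\eps^{\alpha/2}\mathcal E .$$
By \eqref{diag}, the map $\varphi\mapsto\varphi\omega$ sends negative subspaces of $\cQ_\Sigma+\delta_\eps\mathcal E$ injectively to negative subspaces of $\Q$. By \eqref{lower}, the map $\psi\mapsto\varphi$ sends negative subspaces of $\Q$ injectively to negative subspaces of $\cQ_\Sigma-\delta_\eps\mathcal E$. Both maps move supports by $O(T)$ in $\R^{N+1}$, which gives the statement in balls.
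\end{proof}

\subsection{Proof of point (2)}
By Proposition \ref{compare}, it suffices to apply the next lemma with $\delta=\pm\delta_\eps$ and $\delta=0$. It is the standard count for inverse square potentials, see \cite{KS}.

\begin{lemma}
If $|\delta|<1$, then $\ind(\cQ_\Sigma+\delta\mathcal E,B_R)/\log R\to\pi^{-1}\sum_j|\operatorname{Im}\Lambda_j|$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\beta>0$ be small. On the end write $\varphi=r^{(2-N)/2}F(s,\theta)$, with $s=\log r$. If $R_1$ is large, the part of $\cQ_\Sigma+\delta\mathcal E$ coming from $\{r>R_1\}$ lies between $q_-(F)$ and $q_+(F)$, where
\begin{align*}
q_\pm(F):={}&\iint(1\pm\beta)\big(F_s^2+|\nabla_\Gamma F|^2\big)+\Big(\big(\tfrac{N-2}2\big)^2-|A_\Gamma|^2\pm\beta\Big)F^2\,ds\,d\theta\\
&+\tfrac{N-2}2\int_{\{s=\log R_1\}}F^2\,d\theta .
\end{align*}
For the lower bound on the index, use functions supported in $\{R_1<r<R/2\}$. For the upper bound, drop the nonnegative boundary term and impose no condition at $r=R_1$. The compact remainder of $\Sigma$ contributes a finite number independent of $R$.

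By separation of variables, both counts have the form
$$\frac{\log R}\pi\sum_j\max\{-\mu_j^\pm,0\}^{1/2}+O(1).$$
Here $\mu_j^\pm$ are the eigenvalues of $-\Delta_\Gamma+(1\pm\beta)^{-1}\big((\frac{N-2}2)^2-|A_\Gamma|^2\pm\beta\big)$. They tend to $\Lambda_j^2$ as $\beta\to0$.
\end{proof}

\subsection{Proof of point (3)}
It remains to prove the following lemma. The use of a positive supersolution at infinity is as in \cite{De}.

\begin{lemma}
Under the assumptions of point (3), for all small $\delta>0$,
$$\Morse(\Sigma)\le\ind(\cQ_\Sigma+\delta\mathcal E),\qquad\ind(\cQ_\Sigma-\delta\mathcal E)\le\Morse(\Sigma)+\Null(\Sigma)<\infty .$$
\end{lemma}

\begin{proof}
Let $\Phi>0$ be the first eigenfunction on $\Gamma$. Let $\Psi$ be a smooth positive function on $\Sigma$, equal to $r^{(2-N)/2}(1-r^{-\kappa})\Phi(\theta)$ for large $r$. On the cone,
$$J_C\Psi=-r^{-(N+2)/2}\big(\Lambda_0^2(1-r^{-\kappa})+\kappa^2r^{-\kappa}\big)\Phi .$$
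The difference $(J_\Sigma-J_C)\Psi$ is $o(r^{-2}\Psi)$, and it is $O(r^{\tau-3}\Psi)$ if $w=O(r^\tau)$. Under either assumption, $P:=-J_\Sigma\Psi/\Psi\ge c^{-1}\rho^{-2-\kappa}$ outside a compact set.

Choose $0\le V\in C_c^\infty(\Sigma)$ with $P+V\ge c^{-1}\rho^{-2-\kappa}$ on $\Sigma$. Since $|\nabla\Psi|\le c\Psi/\rho$, for $\varphi\in C_c^\infty(\Sigma)$ we have
$$\|\varphi\|^2:=\cQ_\Sigma(\varphi)+\int V\varphi^2=\int\Psi^2|\nabla(\varphi/\Psi)|^2+(P+V)\varphi^2\ge c^{-1}\mathcal E(\varphi).$$
Let $\mathcal H\subset H^1_{loc}(\Sigma)$ be the completion in this norm. The form $\int V\varphi^2$ is compact on $\mathcal H$. So $\mathcal H=\mathcal H_-\oplus\mathcal H_0\oplus\mathcal H_+$, where $\dim\mathcal H_-=\Morse(\Sigma)<\infty$, the space $\mathcal H_0$ is finite dimensional and consists of the Jacobi fields in $\mathcal H$, and $\cQ_\Sigma$ is coercive on $\mathcal H_+$. For small $\delta$, the form $\cQ_\Sigma+\delta\mathcal E$ is negative definite on $\mathcal H_-$, and $\cQ_\Sigma-\delta\mathcal E$ is positive definite on $\mathcal H_+$. It only remains to show that $\mathcal H_0=D_{(2-N)/2}(\Sigma)$.

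If $\xi\in D_{(2-N)/2}(\Sigma)$, then $\|\chi_R\xi\|^2=\int\xi^2|\nabla\chi_R|^2+\int V\chi_R^2\xi^2$ is bounded, by \eqref{logcut}. Hence $\xi\in\mathcal H_0$.

Conversely, let $\xi\in\mathcal H_0$. Then $z:=\xi/\Psi$ solves $\operatorname{div}(\Psi^2\nabla z)=P\Psi^2z$. Take $L>0$ larger than $|z|$ on the compact set $\{P\le0\}$, and put $\Theta:=\min\{(z-L)_+,1\}$. Testing with $\chi_R^2\Theta$ gives
$$\int P\Psi^2z\,\Theta\,\chi_R^2\le2\|\xi\|\Big(\int\Psi^2|\nabla\chi_R|^2\Big)^{1/2}\to0 .$$
Since $Pz>0$ wherever $\Theta>0$, we get $z\le L$. The same holds for $-z$, so $\xi=O(\rho^{(2-N)/2})$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
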